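\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}

\title{Cubic isentropes in which hyperbolic maps are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An isentrope is a level set of the topological entropy. In connection with a
question of Thurston, Kozlovski conjectured that for real polynomials of degree
$d\geq3$ with real critical points, no isentrope of entropy in $(0,\log d)$
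contains a dense set of hyperbolic maps. We disprove this conjecture. Hyperbolic
maps are dense in infinitely many cubic isentropes, for instance at entropy
$\log(1+\sqrt3)$.

The proof treats restrictive intervals as holes and counts the critical orbits
which survive them. For cubic maps of entropy above $\log 2$, this count decides
both whether hyperbolic maps are dense in an isentrope and whether the isentrope
is an arc. In particular, all but countably many of these isentropes are arcs.
This answers a question of Bruin and van Strien on the existence of locally
connected isentropes.
\end{abstract}

\maketitle

\section{Introduction}

The level sets of the topological entropy in a family of maps are called
\emph{isentropes}. For real polynomials whose critical points are all real,
isentropes are connected, see \cite{MTh} for degree two, \cite{MTr} for degree
three and \cite{BvS,Koz} for the general case. Much less is known about their
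shape. Thurston asked whether there is a dense set of entropy levels for which
hyperbolic maps are dense in the isentrope. Kozlovski \cite{Koz} found an
obstruction to such density. He also found cubic isentropes with infinitely many
combinatorial types of hyperbolic maps, but he expected the obstruction to be
present at every level.

\begin{conj}[Kozlovski \cite{Koz}]
Let $d\geq 3$ and $0<h<\log d$. In the space of real polynomials of degree $d$
with real critical points, hyperbolic maps are not dense in the isentrope of
entropy $h$.
\end{conj}

A second line of questions concerns topology. Bruin and van Strien showed that
from degree five on, infinitely many isentropes are not locally connected, and
asked whether this can happen when $e^h$ is not algebraic \cite{BvS2}. In
\cite{BvS}, they conjectured that isentropes are contractible and pointed out
that it is unknown whether any of them is locally connected. (The one-point
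isentrope of maximal entropy is of course left aside.)

Our approach to both problems has a parallel in the theory of maps with holes. Fuhrmann,
Gr\"oger and Passeggi \cite{FGP} considered all interval holes of a map at once
and sorted them by the fate of their two endpoints. Where both endpoints fall
into the hole, the surviving set is locally constant. The other holes form the
\emph{bifurcation set}. For transitive maps, it consists of segments along which
one endpoint survives, and these meet in double points where both survive. We
sort the maps of a single cubic isentrope in a similar way. A cycle of
restrictive intervals plays the role of the hole, and the two critical points
play the role of its endpoints.

The statements require some notation. Put $\I=[0,1]$. For $\sigma\in\{+,-\}$, let
$\Pc^\sigma$ be the set of real cubic polynomials $f\colon\I\to\I$ with critical
points $0<c_1<c_2<1$ which fix $0$ and $1$ (if $\sigma=+$) or interchange them
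(if $\sigma=-$). This is a subset of a plane of polynomials, and interiors are
taken in that plane. A map is \emph{hyperbolic} if both critical orbits converge
to attracting cycles. For $2<s<3$, set
\[
\Ic^\sigma_s:=\{f\in\Pc^\sigma\colon h_{\rm top}(f)=\log s\}.
\]
We compare this isentrope with the piecewise linear maps
\[
g_a(y):=a+\sigma sZ(y),\qquad\text{where}\quad
Z(y):=\begin{cases} y+2&\text{if } y\leq-1,\\ -y&\text{if } |y|\leq1,\\
y-2&\text{if } y\geq1,\end{cases}
\]
and where the parameter runs through the interval
\[
A^\sigma_s:=\Big\{a\in\R\colon |a|\leq \frac{(3-s)(s-\sigma)}{s-1}\Big\}.
\]
In formulas, $\sigma$ stands for $\pm1$. We call a turning point $\pm1$ of $g_a$
a \emph{survivor} if its forward orbit contains no periodic turning point. Thus
each parameter has two survivors, one, or none.

Our first result is proven in Section~\ref{s.A}.

\begin{mainthm}\label{t.A}
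Let $\sigma\in\{+,-\}$ and $2<s<3$. The following are equivalent.
\begin{enumerate}
\item Hyperbolic maps are dense in $\Ic^\sigma_s$.
\item $\Ic^\sigma_s$ is the closure of its interior.
\item No parameter in $A^\sigma_s$ has exactly one survivor.
\end{enumerate}
\end{mainthm}

That (1) implies (3) is Kozlovski's obstruction. The new part is that there is no
other obstruction. The delicate maps are those for which the boundary of a hole
is parabolic or is hit by a critical orbit. We treat all of them with one linear
perturbation argument.

Condition (3) holds if the two turning points always share the same fate. For
some slopes, their orbits do in fact merge for \emph{every} parameter.

\begin{mainthm}\label{t.B}
For $n\geq2$, let $s_n$ be the unique solution in $(2,3)$ of
\[
s^n(3-s)=2 .
\]
Hyperbolic maps are dense in $\Ic^+_{s_n}$ for every $n\geq 2$, and in
$\Ic^-_{s_n}$ for every even $n$. In particular, Kozlovski's conjecture is false.
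\end{mainthm}

The first value is $s_2=1+\sqrt3$. For even $n$, the conclusion holds for both
shapes, so it does not matter whether the conjecture is read for each shape
separately or for their union. The merging of critical orbits is known as
\emph{matching}. Its effect on entropy has been studied for discontinuous
piecewise linear maps in \cite{BCMP,CM}.

Our last result deals with the opposite situation, in which the two turning
points never both fall into a hole.

\begin{mainthm}\label{t.C}
Let $\sigma\in\{+,-\}$ and $2<s<3$. The following are equivalent.
\begin{enumerate}
\item $\Ic^\sigma_s$ is homeomorphic to a compact interval.
\item $\Ic^\sigma_s$ contains no hyperbolic map.
\item Every parameter in $A^\sigma_s$ has a survivor.
\end{enumerate}
These conditions hold whenever $s$ is not an algebraic integer.
\end{mainthm}

Hence locally connected isentropes exist. Indeed, all but countably many cubic
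isentropes above $\log 2$ are locally connected and contractible, and every
exception has algebraic $e^h$.

We make no claims for $s\leq2$ or for higher degrees. Since $s_n\to3$,
Theorem~\ref{t.B} does not decide Thurston's question itself. It leads to the
following problem, which Theorem~\ref{t.A} reduces to piecewise linear maps.

\begin{center}
\emph{Are the $s_n$ the only slopes in $(2,3)$ for which hyperbolic maps\\
are dense in a cubic isentrope?}
\end{center}

\section{Constant slope models and their holes}\label{s.models}

From now on, $\sigma$ and $s\in(2,3)$ are fixed, and we write $\Pc$, $\Ic$ and
$A$ without indices. A \emph{lap} is a maximal closed interval of monotonicity.
We use the following known results.

\begin{itemize}
\item[(P1)] Entropy is continuous on $\Pc$. Isentropes of positive entropy are
compact and connected \cite{MTr,BvS}.

\item[(P2)] If $f\in\Pc$ has entropy $\log s>0$, there are a continuous
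non-decreasing map $\lambda$ of $\I$ onto a non-degenerate interval and a
continuous self-map $g$ of that interval with $\lambda\circ f=g\circ\lambda$. On
the image of each lap of $f$, the map $g$ is affine with slope $\pm s$ and has
the same orientation as $f$ \cite{Parry,MTh}.

\item[(P3)] Maps in $\Pc$ have negative Schwarzian derivative and no wandering
intervals. Consequently, the real immediate basin of each non-repelling cycle
contains a critical point. Also, every non-degenerate interval on which all
iterates are monotone contains an interval of points converging to a
non-repelling cycle \cite[Chapter II]{dMvS}.

\item[(P4)] The kneading data of a bimodal map with constant slope $\pm s$ and
with the boundary behavior of $\Pc$ are realized by a map in $\Pc$. This map has
entropy $\log s$. See \cite[Section II.4]{dMvS} and \cite{MTr}.

\item[(P5)] Hyperbolic maps are dense in $\Pc$. Moreover, suppose two maps in
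$\Pc$ are conjugate by an increasing homeomorphism of $\I$, and are conformally
conjugate on the complex immediate basins of their non-repelling cycles, if there
are any. Then the two maps coincide. See \cite{KSvS} and \cite[Section 3]{BvS}.
\end{itemize}

\subsection{The model of a cubic map}

The two outer affine branches of $g_a$ fix ($\sigma=+$) or interchange
($\sigma=-$) the points
\[
q_\pm:=-\frac{\sigma a}{s-\sigma}\pm\frac{2s}{s-1}.
\]
The turning values of $g_a$ are $a\pm s$. Put
\[
\ell:=q_+-q_-,\qquad \delta_+:=q_+-(a+s),\qquad \delta_-:=(a-s)-q_- .
\]
A direct computation shows that $a\in A$ if and only if $\delta_+,\delta_-\geq0$,
and that
\begin{equation}\label{e.deficit}
\delta_++\delta_-=\ell-2s=\frac{3-s}{2}\,\ell .
\end{equation}
For $a\in A$, we regard $g_a$ as a self-map of $[q_-,q_+]$. Each outer lap is
mapped onto the interval between one of the points $q_\pm$ and the turning value
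farther from that point. This interval has length at least $2s$, so
$q_-<-1<1<q_+$.

Apply a prescribed sequence of $m-1$ affine branches of $g_a$ to the turning
value $a\pm s$. By induction, the result has the form
\begin{equation}\label{e.PQ}
Q(s)\,a+P(s).
\end{equation}
Here $P$ and $Q$ are integer polynomials which depend neither on $a$ nor on $s$.
All $m$ coefficients of $Q$ lie in $\{1,-1\}$. If $\theta s^{m-1}$ is the leading
term of $Q$, then $\pm\theta s^m$ is the leading term of $P$, with the sign as in
$a\pm s$. Since $s>2$,
\begin{equation}\label{e.Q}
|Q(s)|\geq\frac{s-2}{s-1}\,s^{m-1}>0 .
\end{equation}

\begin{prop}\label{p.model}
For each $f\in\Ic$, there are a unique $a=\pi(f)\in A$ and a unique continuous
non-decreasing surjection $\lambda\colon\I\to[q_-,q_+]$ such that
\[
\lambda(c_1)=-1,\qquad\lambda(c_2)=1,\qquad\lambda\circ f=g_a\circ\lambda .
\]
The map $\pi\colon\Ic\to A$ is continuous and surjective.
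\end{prop}

\begin{proof}
Take $\lambda$ and $g$ from (P2). If $\lambda(c_1)=\lambda(c_2)$, then $g$ is
affine with slope $\pm s$ on its whole domain, which is impossible for a self-map
of a compact interval. After an affine change of coordinates, we therefore have
$\lambda(c_1)=-1$ and $\lambda(c_2)=1$. Then $g$ is a restriction of some $g_a$.
The boundary behavior of $f$ forces $\lambda(0)=q_-$ and $\lambda(1)=q_+$, and
hence $a\in A$.

Label the laps by $L$, $M$, $R$. An \emph{address} of a point is a sequence of
labels whose $k$-th entry names a lap containing the $k$-th iterate of the point.
Every address of $x$ is an address of $\lambda(x)$. By expansion, two points with
a common address under $g_a$ coincide, so $a$ determines $\lambda$. Suppose
$a,b\in A$, and an address of $g_a(-1)$ under $g_a$ is also an address of
$g_b(-1)$ under $g_b$. By \eqref{e.PQ} and \eqref{e.Q}, the sequence $|a-b|s^m$
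is then bounded, so $a=b$. This proves uniqueness. Together with (P4), it also
proves surjectivity.

Finally, let $f_j\to f$ in $\Ic$, and choose an address of the first critical
value of each $f_j$. Along a subsequence, these addresses converge to some
$\omega$, and $\pi(f_j)$ converges to some $b$. As laps are closed, $\omega$ is
an address of both $f(c_1)$ and $g_b(-1)$. Hence $b=\pi(f)$, and continuity
follows.
\end{proof}

We call $\Xc_a:=\pi^{-1}(a)$ the \emph{fibre} over $a$.

\subsection{Holes}

Let $f\in\Xc_a$. For $y\in[q_-,q_+]$, put $W_y:=\lambda^{-1}(y)$. This is a point
or a compact interval, and $f(W_y)\subseteq W_{g_a(y)}$. The sets $W_y$ over the
orbit of a periodic turning point can be entered but never left. These are our
holes.

\begin{lemma}\label{l.basin}
Let $f\in\Xc_a$.
\begin{enumerate}
\item If all points of an interval $V$ converge to a cycle, then $\lambda$ is
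constant on $V$, and its value is eventually mapped into the image of that cycle.
\item The image under $\lambda$ of a non-repelling cycle is the orbit of a
periodic turning point.
\item If the orbit of $y$ contains no periodic turning point, then $W_y$ is a
point.
\end{enumerate}
In particular, the periodic points $0$ and $1$ of $f$ are repelling. If $f$ is
hyperbolic, then $a$ has no survivor.
\end{lemma}

\begin{proof}
For every $y$ and all $y'$ close to $y$, we have
\begin{equation}\label{e.local}
|g_a(y')-g_a(y)|=s|y'-y|.
\end{equation}
An orbit of $g_a$ which converges to a cycle must therefore land on it. Only
countably many points do so, while $\lambda(V)$ is connected. This gives (1). By
(P3), some interval of the immediate basin of a non-repelling cycle contains a
critical point. Its closure contains a point of the cycle, so (1) implies (2).

In the situation of (3), the orbit of $y$ meets each turning point at most once.
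If $W_y$ were non-degenerate, all iterates of $f$ would be monotone on some
forward image of $W_y$. By (P3), (1) and (2), the orbit of $y$ would then meet a
periodic turning point, which is excluded.

The last two claims follow from (1) and (2), since $q_\pm$ are not turning
points.
\end{proof}

\begin{lemma}\label{l.holes}
Let $f\in\Xc_a$ and $y\in(q_-,q_+)$.
\begin{enumerate}
\item If $y$ is not a turning point, then $f$ maps $W_y$ homeomorphically onto
$W_{g_a(y)}$.
\item If $y$ is a periodic turning point, then $W_y$ contains the corresponding
critical point in its interior, and $f(\partial W_y)\subseteq\partial W_{g_a(y)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e.local}, points just outside $W_y$ are mapped outside $W_{g_a(y)}$.
Hence endpoints are mapped to endpoints. If $y$ is not a turning point, then $f$
is strictly monotone near $W_y$, and the two sides of $W_y$ are mapped to
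opposite sides of $W_{g_a(y)}$. This proves (1).

Let $y$ be a periodic turning point, and let $c\in W_y$ be the critical point. If
$W_y=\{c\}$, then $c$ is periodic and superattracting. By Lemma~\ref{l.basin},
$\lambda$ is then constant near $c$, a contradiction. So $W_y$ is non-degenerate.
By \eqref{e.local}, two points close to $c$ with the same image under $f$ are
either both in $W_y$ or both outside. Hence $c\in\Int W_y$.
\end{proof}

\section{Proof of Theorem \ref{t.A}}\label{s.A}

We describe the fibre $\Xc_a$ according to the number of survivors of $a$, and
then combine the three cases.

\subsection{Parameters with survivors}

\begin{lemma}\label{l.two}
If $a$ has two survivors, then $\Xc_a$ consists of a single map.
\end{lemma}

\begin{proof}
No turning point is periodic. By Lemma~\ref{l.basin}, every $f\in\Xc_a$ has only
repelling cycles, and its map $\lambda$ is a homeomorphism. Any two maps in
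$\Xc_a$ are thus conjugate, and they coincide by (P5).
\end{proof}

If $a$ has exactly one survivor, then the other turning point is periodic, and
its orbit is disjoint from that of the survivor. The next statement is a special
case of the obstruction in \cite{Koz}.

\begin{lemma}\label{l.one}
If $a$ has exactly one survivor, then some non-empty relatively open subset of
$\Ic$ contains no hyperbolic map.
\end{lemma}

\begin{proof}
Let $y$ be the periodic turning point and $p$ its period. By (P4), there is
$f\in\Xc_a$ whose corresponding critical point $c$ has period $p$. Let
$\tilde f\in\Ic$ be close to $f$, with critical point $\tilde c$ close to $c$.
The points $\tilde f(\tilde c),\dots,\tilde f^{p-1}(\tilde c)$ lie in the same
laps as their counterparts for $f$. Further, $\tilde c$ and
$\tilde f^p(\tilde c)$ lie in one interval of the basin of an attracting cycle.
By Lemma~\ref{l.basin}, both $a$ and $\pi(\tilde f)$ solve the same equation
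$Q(s)a+P(s)=y$. Hence $\pi(\tilde f)=a$ by \eqref{e.Q}. As $a$ has a survivor,
$\tilde f$ is not hyperbolic.
\end{proof}

\subsection{Parameters without survivors}

If there is no survivor, both critical orbits fall into a hole, but possibly only
onto its boundary. The following lemma allows us to push them inside. Its proof
is an adaptation of the push-forward argument used for transversality of critical
relations in \cite{LSvS}. It needs no assumption on multipliers.

\begin{lemma}\label{l.transversal}
Let $f\in\Pc$. Let $B\subset\R$ be a finite set without critical points such that
$f(B)\subseteq B$, and let $C$ be the set of critical points $c$ with
$f(c)\in B$. Given any $t\colon B\cup C\to\R$, there are a real polynomial $w$ of
degree at most one and a function $\xi\colon B\to\R$ such that
\[
w(x)+f'(x)\xi(x)-\xi(f(x))=t(x)\qquad(x\in B\cup C).
\]
For $x\in C$, the middle term is read as zero.
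\end{lemma}

\begin{proof}
Let $\alpha\colon B\cup C\to\R$ be orthogonal to the left-hand side for all $w$
and $\xi$. We have to show that $\alpha=0$. Extend $\alpha$ by zero to $\R$.
Orthogonality means that
\begin{equation}\label{e.adjoint}
\sum_x\alpha(x)w(x)=0\quad\text{for all $w$},\qquad
\alpha(x)f'(x)=\sum_{f(x')=x}\alpha(x')\quad\text{for }x\in B .
\end{equation}
Consider the rational functions
\[
\varphi(z):=\sum_{x\in B}\frac{\alpha(x)f'(x)}{z-x},\qquad
f_*\varphi(z):=\sum_{f(\zeta)=z}\frac{\varphi(\zeta)}{f'(\zeta)^2}.
\]
For a critical point $c$, the choice $w(x)=f'(x)/(x-c)$ in \eqref{e.adjoint}
gives
\begin{equation}\label{e.crit}
\varphi(c)=\alpha(c)f''(c).
\end{equation}
For generic $z$, the residues of
$\zeta\mapsto\varphi(\zeta)/\big(f'(\zeta)(f(\zeta)-z)\big)$ add up to zero.
Using \eqref{e.crit} and then \eqref{e.adjoint}, we obtain
\[
f_*\varphi(z)=\sum_{x\in B}\frac{\alpha(x)}{z-f(x)}
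+\sum_{c\in\{c_1,c_2\}}\frac{\varphi(c)}{f''(c)\,(z-f(c))}
=\sum_{x\in B\cup C}\frac{\alpha(x)}{z-f(x)}=\varphi(z).
\]
Let $D\subset\mathbb C$ be a disc so large that $f^{-1}(D)$ is compactly
contained in $D$. Since $\varphi$ has only simple poles, it is integrable over
$D$ with respect to area. A change of variables yields
\[
\int_D|\varphi|=\int_D|f_*\varphi|\leq\int_{f^{-1}(D)}|\varphi| .
\]
So $\varphi$ vanishes on an open set, and hence everywhere. Thus $\alpha=0$ on
$B$, and $\alpha=0$ on $C$ by \eqref{e.crit}.
\end{proof}

The next statement is our counterpart of the local constancy of surviving sets
in \cite{FGP}.

\begin{prop}\label{p.none}
If $a$ has no survivor, then $\Xc_a$ is contained in the closure of $\Int\Ic$.
\end{prop}

\begin{proof}
Let $f\in\Xc_a$ and write $g=g_a$. The union $O$ of the forward orbits of the two
turning values is a finite subset of $(q_-,q_+)$. Every turning point in $O$ is
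periodic. Indeed, if one turning point is not periodic, then the other one is,
and so the first lies on neither of the two orbits. By Lemma~\ref{l.holes}, the
sets $W_y$ with $y\in O$ are non-degenerate disjoint intervals in $(0,1)$. The
set $B$ of their endpoints contains no critical point and satisfies
$f(B)\subseteq B$.

\emph{Step 1: making the holes strictly invariant.}
Apply Lemma~\ref{l.transversal} with $t(x)=1$ if $f(x)$ is a left endpoint and
$t(x)=-1$ if $f(x)$ is a right endpoint. For small $\tau>0$, put
$f_\tau:=f+\tau w$. Let $W_y^\tau$ be the interval obtained from $W_y$ by moving
each endpoint $x$ to $x+\tau\xi(x)$. For $x\in B$,
\[
f_\tau\big(x+\tau\xi(x)\big)=f(x)+\tau\xi(f(x))+\tau t(x)+O(\tau^2).
\]
For $x\in C$, the right-hand side is the critical value of $f_\tau$ at the
continuation of $x$. For a critical point $c\notin C$, the value $f(c)$ is
already interior to the interval $W_y$ which contains it. Therefore, for small
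$\tau>0$:
\begin{itemize}
\item[(a)] $f_\tau(W^\tau_y)\subseteq\Int W^\tau_{g(y)}$ for all $y\in O$;
\item[(b)] the two critical values of $f_\tau$ lie in $\Int W^\tau_{g(-1)}$ and
$\Int W^\tau_{g(1)}$, respectively;
\item[(c)] if $y\in O$ is a turning point, $W^\tau_y$ contains the corresponding
critical point in its interior and does not contain the other one; otherwise,
$W_y^\tau$ lies in the interior of the lap with the same label as the lap of $y$.
\end{itemize}
The periodic points $0$ and $1$ of $f$ are repelling, so they persist. Also, the
critical values of $f$ lie in $(0,1)$. Hence $f_\tau$ is conjugate to an interior
point of $\Pc$ by an affine map which tends to the identity as $\tau\to0$.
Conditions (a)--(c) are open. So arbitrarily close to $f$, there is an open set
of maps $\tilde f\in\Pc$ which satisfy (a)--(c) for suitable intervals
$\tilde W_y$.

\emph{Step 2: the entropy of $\tilde f$.}
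Let $\log\tilde s$ be the entropy of such a map. By (P1), $\tilde s$ is close to
$s$, and in particular $\tilde s\in(2,3)$. Let $\tilde g$ be the model of
$\tilde f$, with slope $\tilde s$, parameter $\tilde a$ and semiconjugacy
$\tilde\lambda$. Each $\tilde W_y$ meets at most two laps. By (a), the lengths of
their images satisfy
\[
|\tilde\lambda(\tilde W_{g(y)})|\geq\frac{\tilde s}{2}\,
|\tilde\lambda(\tilde W_y)| .
\]
As $O$ is finite and $\tilde s>2$, every $\tilde\lambda(\tilde W_y)$ is a point.

Under $g$, each turning value $a\pm s$ passes through a finite sequence of laps
and then hits a turning point. By (a)--(c), the value $\tilde a\pm\tilde s$ passes
through the same laps under $\tilde g$ and hits the same turning point. By
\eqref{e.PQ}, both $(s,a)$ and $(\tilde s,\tilde a)$ therefore solve one and the
same pair of equations
\[
Q_+(s)\,a+P_+(s)=0,\qquad Q_-(s)\,a+P_-(s)=0,
\]
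where the target turning points have been absorbed into $P_\pm$. Hence $s$ and
$\tilde s$ are roots of $Q_+P_--Q_-P_+$. The leading terms of $Q_+P_-$ and
$Q_-P_+$ have equal degree and opposite signs, so this polynomial is not zero.
It has finitely many roots, and thus $\tilde s=s$ once $\tilde f$ is close enough
to $f$. The open sets from Step 1 which are close enough to $f$ are therefore
contained in $\Ic$.
\end{proof}

It remains to see that holes occur densely.

\begin{lemma}\label{l.dense}
The parameters for which $-1$ is periodic are dense in $A$.
\end{lemma}

\begin{proof}
Suppose an interval $J\subseteq A$ contains no such parameter. The functions
$u_m(a):=g_a^m(-1)$, $m\geq1$, are uniformly bounded and piecewise affine, and
their slopes satisfy \eqref{e.Q}. They omit the value $-1$ on $J$. So an interval
in $J$ on which $u_m$ is affine splits into at most two intervals on which
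$u_{m+1}$ is affine. It follows that $J$ is a union of at most $2^{m-1}$
intervals of length $O(s^{-m})$. Since $s>2$, the interval $J$ is degenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.A}]
Lemma~\ref{l.one} shows that (1) implies (3). By (P5), (2) implies (1).

Assume (3), and let $f\in\Xc_a$. If $a$ has no survivor, then $f$ lies in the
closure of $\Int\Ic$ by Proposition~\ref{p.none}. Otherwise $a$ has two
survivors, and $\Xc_a=\{f\}$ by Lemma~\ref{l.two}. By Lemma~\ref{l.dense}, there
are parameters $a_j\to a$ with a periodic turning point. By (3), they have no
survivor. Pick $f_j\in\Xc_{a_j}$. As $\Ic$ is compact and $\pi$ is continuous,
$f_j\to f$. Each $f_j$ lies in the closure of $\Int\Ic$, and hence so does $f$.
This proves (2).
\end{proof}

\section{Proof of Theorem \ref{t.B}}

Let $n\geq2$. On $(0,3)$, the function $s\mapsto s^n(3-s)$ first increases and
then decreases. It exceeds $2$ at $s=2$ and vanishes at $s=3$. So $s_n$ is well
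defined, and different $n$ give different values.

\begin{prop}\label{p.matching}
Let $s=s_n$, and assume that $\sigma=+$ or that $n$ is even. Then
\[
g_a^{n+1}(-1)=g_a^{n+1}(1)\qquad\text{for all }a\in A .
\]
\end{prop}

\begin{proof}
By \eqref{e.deficit} and the choice of $s$,
\begin{equation}\label{e.key}
\ell=s^n(\delta_++\delta_-).
\end{equation}
Let $q\in\{q_-,q_+\}$. The lap containing $q$ has length $(\ell-\delta)/s$, where
$\delta=\delta_-$ if $g_a(q)=q_+$ and $\delta=\delta_+$ if $g_a(q)=q_-$. Hence a
point of $[q_-,q_+]$ at distance $r$ from $q$ is mapped to the point at distance
$sr$ from $g_a(q)$, provided that
\[
sr+\delta\leq\ell .
\]
We apply this $n$ times, starting from the turning value $a+s=q_+-\delta_+$. At
the $j$-th step, we have $sr=s^j\delta_+$. For $j<n$, the proviso holds because
\[
s^j\delta_++\delta\leq(s^{n-1}+1)\delta_++\delta_-\leq\ell .
\]
For $j=n$, our assumption gives $g_a^n(q_+)=q_+$. Thus $\delta=\delta_-$, and the
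proviso follows from \eqref{e.key}. We conclude that
$g_a^n(a+s)=q_+-s^n\delta_+$. In the same way, $g_a^n(a-s)=q_-+s^n\delta_-$. By
\eqref{e.key}, these two points are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B}]
If the orbit of one turning point contains a periodic turning point, then it
returns there infinitely often. By Proposition~\ref{p.matching}, so does the
orbit of the other turning point. Hence no parameter has exactly one survivor,
and Theorem~\ref{t.A} applies.
\end{proof}

\begin{rem}
For $s=1+\sqrt3$ and $\sigma=+$, we have $s(s-2)=2$ and $|a|\leq1/(1+s)$. The two
orbits are
\[
\mp1\;\longmapsto\; a\pm s\;\longmapsto\;(1+s)a\pm2\;\longmapsto\;(1+s+s^2)a .
\]
\end{rem}

\section{Proof of Theorem \ref{t.C}}

The main task is to order the maps in a fibre with one survivor. We do this by
comparing the dynamics inside the hole with the quadratic family.

\subsection{Fibres with one survivor}

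Throughout this subsection, $a$ has exactly one survivor. Let $y$ be the periodic
turning point and $p$ its period. For $f\in\Xc_a$, let $c$ be the critical point
in $W:=W_y$, and put $F:=f^p$. By Lemma~\ref{l.holes}, $F\colon W\to W$ is
unimodal and maps $\partial W$ into itself. It has negative Schwarzian
derivative. By Lemma~\ref{l.basin}, its fixed endpoint attracts no interval
adjacent to $W$. Further, $f$ has at most one non-repelling cycle, and such a
cycle meets $W$ and attracts $c$ but not the other critical point.

For $\gamma\in[-2,1/4]$, consider $E_\gamma(x):=x^2+\gamma$ on $[-\beta,\beta]$,
where $\beta$ is the larger fixed point. We use the following standard facts.
They combine the classification of unimodal maps with negative Schwarzian
derivative \cite[Chapter II]{dMvS}, the multiplier theorem \cite{DH}, and
rigidity in the quadratic family \cite{GS,Lyu}.

\begin{itemize}
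\item[(Q1)] There is exactly one $\gamma=\chi(f)\in[-2,1/4]$ such that $F|_W$ and
$E_\gamma$ are topologically conjugate and their non-repelling cycles, if any,
have the same multiplier.
\item[(Q2)] The parameters for which $E_\gamma$ has an attracting cycle of a
given order type form an interval, on which the multiplier is a continuous
coordinate. Here \emph{attracting} means that the multiplier lies in $(-1,1)$.
\item[(Q3)] Two maps $E_\gamma$ without attracting cycles and with the same
kneading sequence are equal.
\end{itemize}

\begin{lemma}\label{l.chi}
The map $\chi\colon\Xc_a\to[-2,1/4]$ is continuous and injective.
\end{lemma}

\begin{proof}
Let $f_j\to f$ in $\Xc_a$, and suppose that $\chi(f_j)\to\gamma$. If $f$ has an
attracting cycle, then this cycle persists with its order type, and its
multiplier varies continuously. By (Q2), $\gamma=\chi(f)$. Suppose now that $f$
has no attracting cycle. Then neither has $E_\gamma$. For otherwise, the $f_j$
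would have cycles of a fixed period whose multipliers converge to a number in
$(-1,1)$, and these would accumulate on an attracting cycle of $f$. In
particular, the critical points of $F|_W$ and $E_\gamma$ are not periodic. So
the kneading sequences of both maps are the limit of those of $E_{\chi(f_j)}$,
and (Q3) gives $\gamma=\chi(f)$. This proves continuity.

Next, let $\chi(f)=\chi(\tilde f)$. Then there is an increasing conjugacy
$H\colon W\to\tilde W$ between the two return maps. We extend it to $\I$. Suppose
the orbit of $z$ under $g_a$ first reaches $y$ at time $k\geq1$. It does not pass
through the survivor. By Lemma~\ref{l.holes}, $f^k\colon W_z\to W$ and
$\tilde f^k\colon\tilde W_z\to\tilde W$ are homeomorphisms, and they have the
same orientation. On $W_z$, put
\[
H:=(\tilde f^k|_{\tilde W_z})^{-1}\circ H\circ f^k .
\]
If the orbit of $z$ never reaches $y$, then $W_z$ and $\tilde W_z$ are points by
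Lemma~\ref{l.basin}, and we map the first to the second. The result is an
increasing bijection of $\I$ with $H\circ f=\tilde f\circ H$.

If there is a non-repelling cycle, its complex immediate basin contains exactly
one critical point. The return map to the component containing that point is
conformally conjugate to a Blaschke product of degree two. This model is
determined by the multiplier in the attracting case, and it is unique in the
parabolic case. So $f$ and $\tilde f$ are conformally conjugate on their
immediate basins. By (P5), $f=\tilde f$.
\end{proof}

The rest of the isentrope can approach the fibre only at the two extreme values
of $\chi$.

\begin{lemma}\label{l.ends}
Let $f_j\to f\in\Xc_a$ with $f_j\in\Ic$. If all $\pi(f_j)$ lie strictly on one
side of $a$, then $\chi(f)=1/4$. If they all lie strictly on the other side, then
$\chi(f)=-2$. Which side is which depends only on $a$.
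\end{lemma}

\begin{proof}
Conjugation by $x\mapsto1-x$ preserves $\Ic$ and replaces $a$ by $-a$. So we may
assume that $F$ has a minimum at $c$. Choose a compact interval $U$ with
$W\subset\Int U$ such that $U$ avoids the other critical point and
$f(U),\dots,f^{p-1}(U)$ avoid both. These properties persist for $f_j$ when $j$
is large. Write $F_j:=f_j^p$, let $c^j$ be the continuation of $c$, and let
$\lambda_j$ be the semiconjugacy of $f_j$. Put $\mu_j:=\lambda_j-y$ and
$\Lambda:=s^p>2$. By \eqref{e.PQ},
\begin{equation}\label{e.return}
\mu_j(F_j(x))=\Lambda|\mu_j(x)|+\eps_j\quad(x\in U),\qquad
\eps_j:=Q(s)\big(\pi(f_j)-a\big),
\end{equation}
where $Q(s)\neq0$ depends only on the itinerary of $y$. Recall that $\mu_j$ is
non-decreasing and that $\mu_j(c^j)=0$.

Suppose $\eps_j>0$ for all $j$. By \eqref{e.return}, $F_j(x)>x$ on $U$. Hence
$F(x)\geq x$ on $W$. The only $E_\gamma$ with this property is $E_{1/4}$.

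Suppose $\eps_j<0$ for all $j$. Then $F_j(c^j)<c^j$, and
\[
\mu_j(F_j^2(c^j))=(\Lambda-1)|\eps_j|>\frac{|\eps_j|}{\Lambda-1}.
\]
By \eqref{e.return}, it follows that $F_j(x)>x$ for all $x\in U$ with
$x\geq F_j^2(c^j)$. In the limit, $F(c)\leq c$, and $F(x)\geq x$ for all $x\in W$
with $x\geq F^2(c)$. For $\gamma=\chi(f)$, this says that $\gamma\leq0$ and that
$E_\gamma(x)\geq x$ on $[E_\gamma^2(0),\beta]$. But for $\gamma\leq0$, we have
$E_\gamma(x)<x$ just to the left of $\beta$. Hence $E_\gamma^2(0)=\beta$, that
is, $\gamma=-2$.
\end{proof}

\subsection{Ordering the isentrope}

\begin{proof}[Proof of Theorem \ref{t.C}]
If $\Ic$ contains a hyperbolic map, then some parameter has no survivor by
Lemma~\ref{l.basin}. If some parameter has no survivor, then $\Ic$ has non-empty
interior by Propositions~\ref{p.model} and~\ref{p.none}. If $\Ic$ has non-empty
interior, then it is not an arc, and it contains a hyperbolic map by (P5). So (2)
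and (3) are equivalent, and they follow from (1).

Assume (3). We define a total order $\preceq$ on $\Ic$. Maps in different fibres
are ordered by $\pi$. A fibre with two survivors is a point by Lemma~\ref{l.two}.
A fibre $\Xc_a$ with one survivor is ordered by $\chi$ or by $-\chi$, which is
possible by Lemma~\ref{l.chi}. By Lemma~\ref{l.ends}, we can choose the sign so
that limits from $\{\pi<a\}$ are minimal in $\Xc_a$ and limits from $\{\pi>a\}$
are maximal.

This order is closed. Indeed, let $f_j\preceq\tilde f_j$ with $f_j\to f$ and
$\tilde f_j\to\tilde f$. By continuity, $\pi(f)\leq\pi(\tilde f)$. So we only
need to consider the case where $f$ and $\tilde f$ lie in the same fibre $\Xc_a$
and $a$ has one survivor. If $\pi(f_j)<a$ infinitely often, then $f$ is minimal
in $\Xc_a$. If $\pi(\tilde f_j)>a$ infinitely often, then $\tilde f$ is maximal.
Otherwise, $f_j,\tilde f_j\in\Xc_a$ for large $j$, and the continuity of $\chi$
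applies. In each case, $f\preceq\tilde f$.

The order topology is therefore Hausdorff and coarser than the given compact
topology, so the two topologies agree. By (P1) and Proposition~\ref{p.model},
$\Ic$ is a compact connected metric space with more than one point. Such a space
is an arc if its topology comes from a total order. This proves (1).

Finally, suppose some $a$ has no survivor. Then $q_-$, $q_+$ and the orbits of
the two turning points form a finite invariant set. It cuts $[q_-,q_+]$ into
intervals, each of which is mapped affinely onto a union of such intervals. Their
lengths form an eigenvector of an integer matrix with eigenvalue $s$. Hence $s$
is an algebraic integer.
\end{proof}

\end{document}
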